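\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\hf}{\widehat{\mathcal{F}}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\rf}{\mathcal{R}}
\newcommand{\pn}{\mathcal{P}(\mathbb{N})}
\newcommand{\up}{\upharpoonright}
\newcommand{\sm}{SM_\xi^w}
\newcommand{\bsm}{\mathbf{SM}_\xi^w}
\newcommand{\pc}{\preccurlyeq}

\begin{document}

\title{Chains and antichains of higher order spreading models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sar\i\ and Tyros proved three statements on chains and antichains in the set $\sm(X)$ of the $\xi$-order spreading models of a Banach space $X$ with separable dual, and asked whether this assumption can be dropped. We answer the question for each statement. The one on decreasing sequences of length $\omega_1$ holds in every Banach space: either $\pn/\mathrm{fin}$ embeds into $\sm(X)$, or all chains are countable. All three hold if $X$ is separable and does not contain $\ell^1$. For general separable $X$ and $\xi\geq2$, the countable bound on the length of decreasing sequences is false, while the existence of an antichain of size the continuum in every uncountable $\sm(X)$ is independent of ZFC. We also answer a question of Dodos on classical spreading models.
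\end{abstract}
\maketitle

\section{Introduction}

The spreading models of A. Brunel and L. Sucheston \cite{BS} form the first level of a transfinite hierarchy defined by S. A. Argyros, V. Kanellopoulos and K. Tyros \cite{AKT}. For a Banach space $X$ and $1\leq\xi<\omega_1$, let $\sm(X)$ be the set of the $\xi$-order spreading models generated by subordinated weakly null $\ff$-sequences in $X$, and let $\bsm(X)$ be the set of their equivalence classes, ordered by domination. For $\xi=1$ this is a semi-lattice \cite{AOST} in which an infinite increasing sequence produces one of length $\omega_1$ \cite{Sa}. Countable semi-lattices were realized in this form in \cite{DOS} and \cite{LeT}. P. Dodos \cite{Do} proved the following for $\xi=1$ and every separable $X$.

\begin{enumerate}
\item[(I)] If $\bsm(X)$ is uncountable, then it has an antichain of size $\mathfrak c=2^{\aleph_0}$.
\item[(II)] If $\bsm(X)$ has a strictly decreasing sequence of length $\omega_1$, then it has a strictly increasing one of length $\omega_1$.
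\item[(III)] If $\bsm(X)$ has no infinite strictly increasing sequence, then the lengths of its strictly decreasing sequences are bounded by a countable ordinal.
\end{enumerate}

B. Sar\i\ and K. Tyros \cite{ST} carried the results of \cite{AOST} and \cite{Sa} over to every order. They obtained (I)--(III) for every $\xi$ when $X^*$ is separable, and also when $X$ is separable and has no $\ell^1$ spreading model of order one \cite[Theorems 23 and 25]{ST}. They asked whether the separability of $X^*$ can be removed. We show that the three statements behave in three different ways.

\emph{Statement (II) needs no assumption at all.} For every Banach space, either $\pn/\mathrm{fin}$ embeds into $\bsm(X)$, or there is no infinite increasing sequence and all chains are countable (Theorem \ref{dichotomy}). This also strengthens the theorems of \cite{Sa} and \cite{ST} on increasing sequences.

\emph{Statements (I) and (III) hold for every separable space not containing $\ell^1$} (Theorem \ref{positive}). Both classes of spaces treated in \cite{ST} are of this kind.

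\emph{Statement (III) is false in general.} It fails, for all $\xi\geq2$ simultaneously, in a space with an unconditional basis (Theorem \ref{III_fails}).

\emph{For separable spaces and $\xi\geq2$, statement (I) is independent of ZFC.} It can fail only if $\bsm(X)$ has cardinality exactly $\aleph_1$ (Theorem \ref{psp}). If the continuum hypothesis CH fails, then it holds for all separable spaces if and only if every uncountable coanalytic set contains a Cantor set (Theorem \ref{notCH}). With CH both answers are consistent, and $\bsm(X)$ may even be uncountable with only countable chains and antichains (Theorem \ref{independence}). Thus the higher order version of \cite[Problem 1.13]{DOS} is undecidable as well.

The counterexamples come from one construction (Theorem \ref{realization}), which realizes a large class of $\mathbf\Sigma^1_2$ semi-lattices as $\bsm(X)$, up to three additional points. A simpler form of it gives a reflexive space with continuum many classical spreading models and no chain of more than three of them (Corollary \ref{dodos}). This answers in the negative the question, asked at the end of \cite[Section 4]{Do}, whether uncountably many spreading models force an uncountable chain.

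Section \ref{s_prel} contains the background. Section \ref{s_dich} deals with arbitrary spaces and Section \ref{s_sep} with the positive results for separable ones. The construction occupies Section \ref{s_constr}, and its consequences are drawn in Section \ref{s_ex}.

\section{The $\xi$-order spreading models as seminorms}\label{s_prel}

All spaces are real and $1\leq\xi<\omega_1$. The letters $L,M,N$ denote infinite subsets of $\nn=\{1,2,\dots\}$ and $s,t,u$ finite ones. The $k$-th element of $s$ is $s(k)$, and likewise for infinite sets. We write $s<t$ if $\max s<\min t$. Inclusion and equality modulo finite sets are denoted by $\subseteq^*$ and $=^*$. Results of \cite{ST} are numbered as in the arXiv version. For descriptive set theory we refer to \cite{Ke}.

A family $\rf$ of finite subsets of $\nn$ is \emph{regular} if it is compact in $\pn$, closed under subsets, and spreading, that is, closed under moving elements to the right. Its \emph{order} is its rank as a tree under end-extension. Every member of $\rf$ can be end-extended to a maximal member using elements of any prescribed infinite set. A \emph{regular thin} family $\ff$ is the set of maximal members of a regular family $\hf$, whose order is also called the order of $\ff$. Such a family is \emph{thin}: no member is a proper initial segment of another. We put $\ff\up L=\{s\in\ff:s\subseteq L\}$.

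A tuple $(s_i)_{i=1}^k$ of nonempty sets is \emph{plegma} if $s_i(m)<s_j(m)$ for $i<j$, and $s_i(m)<s_j(m+1)$ for all $i,j$, whenever the terms are defined. Its members are pairwise disjoint. We use the following Ramsey properties; see \cite[Sections 2 and 3]{AKT}.

\begin{enumerate}
\item[(R1)] If a thin family, or the set of plegma $k$-tuples of a regular thin family, is finitely colored, then every $M$ has a subset $L$ on which the coloring is constant.
\item[(R2)] If $\ff$ is regular thin, then every $M$ has a subset $L$ such that each infinite subset of $L$ has an initial segment in $\ff$. In particular $\ff\up M$ contains plegma tuples of every length.
\end{enumerate}

The symbol $\lim_s$ stands for the limit as $\min s\to\infty$ in $\ff\up L$. By (R1) and diagonalization, countably many maps from $\ff\up M$ into compact metric spaces all have such limits on some $L\subseteq M$.

A bounded family $(x_s)_{s\in\ff\up L}$ in $X$ \emph{generates} the seminorm $p$ on $c_{00}$ if, for every $a=(a_i)_{i=1}^k$,
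\[
\Big\|\sum_{i=1}^ka_ix_{s_i}\Big\|\longrightarrow p(a)
\]
as $\min s_1\to\infty$ along plegma tuples in $\ff\up L$. Up to shrinking $L$, this is the definition of an $\ff$-spreading model in \cite{AKT}, and every bounded family generates one on a suitable subset. The family is \emph{subordinated and weakly null} if $s\mapsto x_s$ extends to a map $\varphi:\hf\up L\to X$ which is continuous for the weak topology of $X$ and has $\varphi(\emptyset)=0$. The seminorms generated by such families, with $\ff$ of order $\xi$, form $\sm(X)$.

We write $p\pc q$ if $p\leq Kq$ for some constant $K$, and $p\sim q$ if $p\pc q\pc p$. Thus $\bsm(X)=\sm(X)/{\sim}$. Let $S$ be the set of all $p\in\sm(X)$ equal to $1$ on the unit vectors. Every nonzero member of $\sm(X)$ is a multiple of a member of $S$, and $p\leq\|\cdot\|_1$ for $p\in S$. Apart from the class of zero, $\mathbf{SM}_1^w(X)$ is the set $SP_w(X)$ of \cite{DOS,Do}. We need two results of Sar\i\ and Tyros.

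\begin{enumerate}
\item[(S1)] \cite[Corollary 8]{ST} If $\ff$ has order at least $\xi$, then every member of $\sm(X)$ is generated by a subordinated weakly null family indexed by some $\ff\up L$. In particular, $\sm(X)$ increases with $\xi$.
\item[(S2)] \cite[Theorem 19]{ST} If $p_k\in S$, $w_k>0$ and $\sum_kw_k<\infty$, then some $q\in\sm(X)$ satisfies $\sup_kw_kp_k\leq q\leq\sum_kw_kp_k$.
\end{enumerate}

All seminorms on $c_{00}$ form a Polish space $\mathcal N$ under pointwise convergence on rational vectors. The relation $p\leq Kq$ is closed, so $\pc$ is $F_\sigma$. We close the section with an infinite version of the plegma paths of \cite{AKT}.

\begin{lem}\label{path}
Let $\ff$ be regular thin and $L_1\supseteq L_2\supseteq\cdots$. Then there are $s_j\in\ff\up L_j$ such that $(s_j,s_{j+1})$ is plegma for every $j$.
\end{lem}
\begin{proof}
Choose $L$ as in (R2) with $L(k)\in L_k$ for all $k$. Let $s_j$ be the initial segment of $\{L(j+2k):k\in\nn\}$ which belongs to $\ff$.
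\end{proof}

\section{From increasing sequences to $\pn/\mathrm{fin}$}\label{s_dich}

For $\xi=1$, Dilworth, Odell and Sar\i\ showed that in the absence of increasing sequences domination is uniform \cite[Theorem 1.4 and Remark 1.7]{DOS}. The proof below starts from their idea. We add that uniform domination excludes uncountable chains, and that its failure yields a copy of $\pn/\mathrm{fin}$.

\begin{thm}\label{dichotomy}
For every Banach space $X$ and every $\xi$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] The ordered set $\pn/\mathrm{fin}$ embeds into $\bsm(X)$.
\item[(b)] $\bsm(X)$ has no infinite strictly increasing sequence, and all its chains are countable.
\end{enumerate}
In case (b), for every $p\in S$ there is $K_p\in\nn$ such that $q\leq K_pp$ for all $q\in S$ with $q\pc p$.
\end{thm}
\begin{proof}
The alternatives are clearly exclusive. Consider the following property.
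\begin{enumerate}
\item[(U)] For every nonempty $D\subseteq S$ there are $p_1,\dots,p_n\in D$ and $K$ such that $q\leq K\max_ip_i$ for all $q\in D$.
\end{enumerate}

Assume (U). Applied to the terms of an increasing sequence, it shows that the sequence is not strictly increasing. Applied to $D_p=\{q\in S:q\pc p\}$, it gives the constant $K_p$. Hence $D_p=\{q\in S:q\leq K_pp\}$ is relatively closed in $S$. Every chain is well ordered by the reverse order, so an uncountable chain would give a strictly decreasing $\omega_1$-sequence of sets $D_p$. This is impossible in the second countable space $S$. So (b) holds.

Now assume that (U) fails for $D$. We choose inductively $\lambda_k>0$, $p_k\in D$ and $a^k\in c_{00}$. First put $\lambda_k=2^{-k}/\max\{1,\|a^1\|_1,\dots,\|a^{k-1}\|_1\}$. Then use the failure of (U) to find $p_k$ and $a^k$ with
\[
p_j(a^k)\leq1\quad(j<k),\qquad \lambda_kp_k(a^k)\geq k2^{k^2}.
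\]
It follows that $\lambda_jp_j(a^k)\leq2^{-j}$ for all $j\neq k$. Let $\mu_k=1/p_k(a^k)\leq\lambda_k$. For $A\subseteq\nn$ set
\[
w_k^A=2^{-k|\{1,\dots,k\}\setminus A|}\cdot
\begin{cases}\lambda_k&\text{if }k\in A,\\ \mu_k&\text{if }k\notin A,\end{cases}
\]
and let $q_A$ be given by (S2) for these weights.

If $k\in A\setminus B$, then $q_A(a^k)\geq k$ and $q_B(a^k)\leq2$. So $q_A\not\pc q_B$ unless $A\subseteq^*B$. If $A\subseteq^*B$ and $B\setminus A$ is infinite, then $w^A_k/w_k^B\leq2^{-k}$ for large $k$, and
\[
q_A\leq\sum_kw_k^Ap_k\leq\Big(\sum_kw_k^A/w_k^B\Big)q_B.
\]
Choosing one set $A$ from each class modulo finite sets, we obtain (a).
\end{proof}

The set $\pn/\mathrm{fin}$ contains increasing and decreasing sequences of length $\omega_1$, a copy of the real line and an antichain of size $\mathfrak c$. We therefore get the following.

\begin{cor}\label{II}
Statement (II) holds for every Banach space and every $\xi$. Moreover, if $\bsm(X)$ has an infinite strictly increasing sequence or an uncountable chain, then it has both a chain and an antichain of size $\mathfrak c$.
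\end{cor}

\section{On the complexity of $\sm(X)$}\label{s_sep}

In this section $X$ is separable and $\ff$ is a fixed regular thin family of order $\xi$. Let $G$ be the set of all $(p,L,\varphi)\in\mathcal N\times[\nn]^\infty\times X^{\hf}$ such that $\varphi(\emptyset)=0$ and $(\varphi(s))_{s\in\ff\up L}$ is bounded and generates $p$. This set is Borel. Let $G_w$ consist of the triples in $G$ for which $\varphi$ is weakly continuous on $\hf\up L$. By (S1), $\sm(X)$ is the projection of $G_w$.

By Mazur's theorem, weak continuity means that $\varphi(t)\in\overline{\mathrm{conv}}\{\varphi(t_n):n\in\nn\}$ for every convergent sequence $t_n\to t$ in $\hf\up L$. Hence $G_w$ is coanalytic, and
\begin{equation}\label{sigma12}
\sm(X)\text{ is a }\mathbf\Sigma^1_2\text{ subset of }\mathcal N .
\end{equation}
In \cite{Do} and \cite{ST}, Ces\`aro means are used to replace weak convergence by a Borel condition. We shall use convex combinations of transfinite complexity instead.

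Let $\rf$ be a regular family containing all singletons. We call $(y_n)_n$ an \emph{$\ell^1$-$\rf$ sequence} if there is $c>0$ such that $\|\sum_{n\in F}a_ny_n\|\geq c\sum_{n\in F}|a_n|$ for all $F\in\rf$ and all scalars.

\begin{thm}\label{positive}
Let $X$ be separable and suppose that, for some $\rf$, no weakly null sequence in $X$ is an $\ell^1$-$\rf$ sequence. Then, for every $\xi$, the set $\sm(X)$ is analytic and (I), (II), (III) hold. The assumption is satisfied by every separable space not containing $\ell^1$.
\end{thm}

For the proof we need the theorem of Argyros, Mercourakis and Tsarpalias on convex unconditionality \cite[Theorem A]{AMT}. It states that every normalized weakly null sequence has a subsequence $(y_n)_n$ with the following property. For every $\ee>0$ there is $c>0$ such that, if $\sum|a_n|=1$ and $\|\sum a_ny_n\|\geq\ee$, then $\|\sum\pm a_ny_n\|\geq c$ for all choices of signs. By rescaling, the same is true of seminormalized sequences. We also need the following lemma; Galvin's theorem is used in the same way in \cite{Do}.

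\begin{lem}\label{galvin}
Assume alternative (b) of Theorem \ref{dichotomy}. Let $P\subseteq\mathcal N$ be a Cantor set which meets each $\sim$-class in a countable set and whose members are equivalent to members of $\sm(X)$. Then $\bsm(X)$ has an antichain of size $\mathfrak c$.
\end{lem}
\begin{proof}
Comparability is a Borel relation. By Galvin's theorem \cite[19.7]{Ke}, some Cantor subset of $P$ is a chain or an antichain. It meets uncountably many classes, so by (b) it is not a chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $\mathcal G$ be the set of maximal members of $\rf$. For $t\in\hf\setminus\ff$ put $\ff_{[t]}=\{u:t<u,\ t\cup u\in\ff\}$, where $\emptyset<u$ by convention. A \emph{$t$-test} is a sequence $u_1<\dots<u_k$ in $\ff_{[t]}$ with $\{\min u_i:i\leq k\}\in\mathcal G$. It is \emph{$\ee$-good} for $\varphi$ if
\[
\mathrm{dist}\big(\varphi(t),\mathrm{conv}\{\varphi(t\cup u_i):i\leq k\}\big)<\ee .
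\]
Let $G'$ be the set of all $(p,L,\varphi)\in G$ such that, for every $t\in(\hf\up L)\setminus\ff$ and every rational $\ee>0$, all $t$-tests in some tail of $L$ are $\ee$-good. This set is Borel.

\medskip\noindent\textbf{Claim 1:} $G'\subseteq G_w$.

By \cite[Lemma 27]{ST}, it is enough to show that $\varphi(s_n)\to\varphi(t)$ weakly whenever $s_n\in\ff\up L$ converge to some $t\notin\ff$. Otherwise we may assume that $s_n=t\cup u_n$ with $t<u_1<u_2<\cdots$, and that $x^*(\varphi(s_n)-\varphi(t))\geq\ee$ for a norm one functional $x^*$ and a rational $\ee>0$. Every tail of $(u_n)_n$ contains a $t$-test, and no such test is $\ee$-good. This is a contradiction.

\medskip\noindent\textbf{Claim 2:} If $(p,M,\varphi)\in G_w$, then $(p,L,\varphi)\in G'$ for some $L\subseteq M$.

By diagonalization, it suffices to fix $t\in(\hf\up M)\setminus\ff$, $\ee>0$ and $N\subseteq M$, and to find $N'\subseteq N$ in which all $t$-tests are $\ee$-good. Since $\ff_{[t]}$ and $\mathcal G$ are thin, a $t$-test is determined by its union, and these unions form a thin family. By (R1) there is $N'\subseteq N$ in which either all $t$-tests are $\ee$-good or none is.

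Suppose that none is. Take $u_1<u_2<\cdots$ in $\ff_{[t]}\up N'$. The vectors $y_n=\varphi(t\cup u_n)-\varphi(t)$ form a weakly null sequence. If $\emptyset\neq F\in\rf$, then $\{\min u_n:n\in F\}\in\rf$, so $(u_n)_{n\in F}$ extends to a $t$-test. Hence all convex combinations of $(y_n)_{n\in F}$ have norm at least $\ee$. As $\rf$ is spreading, every subsequence of $(y_n)_n$ has the same property. A convexly unconditional subsequence is then an $\ell^1$-$\rf$ sequence, contrary to our assumption. This proves the claim.

\medskip
By the claims, $\sm(X)$ is the projection of $G'$ and so it is analytic. Statement (II) is Corollary \ref{II}. For (I) and (III) we may assume alternative (b), and we argue as in \cite{Do}. Write $\sm(X)$ as a continuous image of $\nn^\nn$ and pull back $\sim$. If there are uncountably many classes, Silver's theorem \cite[35.20]{Ke} gives a Cantor set of pairwise inequivalent members of $\sm(X)$, and Lemma \ref{galvin} gives (I). The reverse of strict domination is a well-founded analytic relation on $\sm(X)$. It has countable rank \cite[31.1]{Ke}, which gives (III).

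Finally, suppose that $X$ does not contain $\ell^1$. Following Bourgain \cite{Bo}, let $T_m$ be the tree of finite sequences $(y_i)_i$ in the unit ball with $\|\sum a_iy_i\|\geq\frac1m\sum|a_i|$ for all scalars. It is closed and well-founded, so it has countable rank. Take $\rf$ of order greater than all these ranks. A bounded $\ell^1$-$\rf$ sequence would, after scaling, give a strictly monotone map $F\mapsto(y_n)_{n\in F}$ from $\rf$ into some $T_m$, which is impossible.
\end{proof}

For an arbitrary separable space we have only \eqref{sigma12}, but uniform domination makes up for part of the loss. Let PSP be the statement that every uncountable coanalytic set contains a Cantor set.

\begin{thm}\label{psp}
Let $X$ be separable and $\bsm(X)$ uncountable. If $|\bsm(X)|>\aleph_1$, or if PSP holds, then $\bsm(X)$ has an antichain of size $\mathfrak c$.
\end{thm}
\begin{proof}
We may assume alternative (b). By \eqref{sigma12}, $S=\pi(Q)$ for a coanalytic set $Q$ in a Polish space and a continuous map $\pi$ from that space to $\mathcal N$. By \cite[34.4]{Ke} there are a rank $r:Q\to\omega_1$ and an analytic relation $\leq^\Sigma$ such that, for $z\in Q$, we have $y\leq^\Sigma z$ if and only if $y\in Q$ and $r(y)\leq r(z)$. For $p\in S$ and $\alpha<\omega_1$ put
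\[
h_{p,\alpha}=\sup\{\pi(y):y\in Q,\ r(y)\leq\alpha,\ \pi(y)\pc p\},
\]
with $\sup\emptyset=0$. This is a seminorm bounded by $K_pp$, and it depends only on $\alpha$ and on the class of $p$. It is nondecreasing in $\alpha$ and determined by countably many reals, so it takes only countably many values as $\alpha$ varies.

Let $H=\{h_{\pi(z),r(z)}:z\in Q\}$. Since $h_{\pi(z),r(z)}\sim\pi(z)$, the set $H$ meets the same classes as $S$, and it meets each in a countable set. Moreover, $h\in H$ if and only if there is $z\in Q$ such that
\begin{enumerate}
\item[(i)] $\pi(y)\leq h$ for all $y\leq^\Sigma z$ with $\pi(y)\pc\pi(z)$, and
\item[(ii)] for every rational vector $a$ and every $n$ there is $y\leq^\Sigma z$ with $\pi(y)\pc\pi(z)$ and $\pi(y)(a)>h(a)-1/n$.
\end{enumerate}
Condition (i) is coanalytic and (ii) is analytic, so $H$ is $\mathbf\Sigma^1_2$.

Every $\mathbf\Sigma^1_2$ set is a union of $\aleph_1$ Borel sets and, by Kond\^o's uniformization theorem, an injective continuous image of a coanalytic set \cite[Sections 36 and 38]{Ke}. So under either hypothesis $H$ contains a Cantor set, and Lemma \ref{galvin} applies.
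\end{proof}

\section{Spaces with prescribed $\sm(X)$}\label{s_constr}

\begin{defn}
A nonempty family $\aaa\subseteq\pn$ is \emph{noetherian} if for every sequence $(A_j)_j$ in $\aaa$ there are $n\in\nn$ and $A\in\aaa$ with $\bigcup_jA_j=^*\bigcup_{j\leq n}A_j=^*A$.
\end{defn}

Such a family has no infinite sequence which is strictly increasing modulo finite sets. In Lemma \ref{orlicz} we define Orlicz norms $\|\cdot\|_A$, for $A\subseteq\nn$, which lie strictly between $\|\cdot\|_2$ and $\|\cdot\|_1$ and satisfy $\|\cdot\|_A\pc\|\cdot\|_B$ if and only if $A\subseteq^*B$. The goal of this section is the following.

\begin{thm}\label{realization}
Let $\aaa$ be a noetherian $\mathbf\Sigma^1_2$ family. There is a Banach space $X_\aaa$ with a $1$-unconditional basis such that, for every $\xi\geq2$, the set $\bsm(X_\aaa)$ consists exactly of the classes of
\[
0,\qquad\|\cdot\|_2,\qquad\|\cdot\|_A\quad(A\in\aaa),\qquad\|\cdot\|_1 .
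\]
In particular, it is isomorphic to $\aaa/\mathrm{fin}$ with two points added below and one above.
\end{thm}

The basis will be indexed by pairs of integers, and the norm will be the maximum of two norms. The first is a modular norm which produces the $\|\cdot\|_A$; Orlicz spaces were used to prescribe spreading models in \cite[Section 3]{DOS}. The second is a norm of Tsirelson type \cite{FJ} which decides, by a coanalytic condition, which sequences are weakly null; compare the codings in \cite{Ku}. The point is that the second norm only adds up coordinates of successive pairs, while the pairs in a plegma family cross each other.

\subsection{The Orlicz functions}
For $A\subseteq\nn$ let $g_A:[0,\infty)\to[0,\infty)$ be the continuous function with $g_A(0)=0$ and the following slopes. On $[k(k-1),k^2]$ and $[k^2,k(k+1)]$ they are $1$ and $0$ respectively if $k\in A$, and $0$ and $1$ if $k\notin A$. Then $g_{A\cup B}=\max\{g_A,g_B\}$, and $g_A-g_B$ is bounded above if and only if $A\subseteq^*B$. Put
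\[
l(\tau)=\log\big(1+\log^+(1/\tau)\big),\qquad h_A(\tau)=e^{g_A(l(\tau))},\qquad \Phi_A(\tau)=\int_0^\tau2\lambda h_A(\lambda)\,d\lambda ,
\]
and let $\|a\|_A=\inf\{\lambda>0:\sum_i\Phi_A(|a_i|/\lambda)\leq1\}$.

\begin{lem}\label{orlicz}
The function $\Phi_A(\tau)$ is convex in $\tau$, jointly continuous in $(A,\tau)$, and has the following properties.
\begin{enumerate}
\item[(i)] $\Phi_A(\tau)/\tau^2$ is nonincreasing and at least $1$, and $\Phi_A(\tau)/\tau\to0$ as $\tau\to0$.
\item[(ii)] $\Phi_A\leq\Phi_{A\cup B}\leq\Phi_A+\Phi_B$.
\item[(iii)] $\Phi_A(\lambda\tau)\leq4\Phi_A(\lambda)\Phi_A(\tau)$ for all $\lambda,\tau\geq0$.
\item[(iv)] For each $\tau>0$, $\Phi_A(\lambda\tau)/\Phi_A(\lambda)\to\tau^2$ as $\lambda\to0$, uniformly in $A$.
\item[(v)] $\|\cdot\|_A\pc\|\cdot\|_B$ if and only if $A\subseteq^*B$. Moreover, $\|\cdot\|_A$ lies strictly between $\|\cdot\|_2$ and $\|\cdot\|_1$.
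\end{enumerate}
\end{lem}
\begin{proof}
The function $g_A$ is nondecreasing and $1$-Lipschitz. Hence $h_A$ is nonincreasing, $\tau h_A(\tau)$ is nondecreasing, and $1\leq h_A(\tau)\leq1+\log^+(1/\tau)$. This gives convexity, (i) and
\begin{equation}\label{compare}
\tau^2h_A(\tau)\leq\Phi_A(\tau)\leq2\tau^2h_A(\tau).
\end{equation}
Continuity and (ii) are clear. From $l(\lambda\tau)\leq\max\{l(\lambda),l(\tau)\}+\log2$ we get $h_A(\lambda\tau)\leq2h_A(\lambda)h_A(\tau)$, and (iii) follows by \eqref{compare}. For (iv), note that $\Phi_A(\lambda\tau)=\tau^2\int_0^\lambda2\nu h_A(\nu\tau)\,d\nu$ and that $l(\nu\tau)-l(\nu)\to0$ as $\nu\to0$.

If $A\subseteq^*B$, then $\Phi_A$ is bounded by a multiple of $\Phi_B$, so $\|\cdot\|_A\pc\|\cdot\|_B$. Conversely, let $\|\cdot\|_A\leq K\|\cdot\|_B$ with $K\geq1$. For small $\tau$, test this on the vector with $n=\lfloor1/\Phi_B(\tau)\rfloor$ coordinates equal to $\tau$. We get
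\[
\Phi_A(\tau)\leq K^2\Phi_A(\tau/K)\leq K^2/n\leq2K^2\Phi_B(\tau).
\]
By \eqref{compare}, $g_A-g_B$ is bounded above. The last assertion follows in the same way, since $h_A(\tau)\to\infty$ and $\tau h_A(\tau)\to0$ as $\tau\to0$.
\end{proof}

\subsection{The space}
Let $\Omega=\pn\times2^\nn$, with a compatible metric $d$ and first projection $\pi$. Write $\aaa=\pi(Q)$, where $Q$ is a proper coanalytic subset of $\Omega$, and write $\Omega\setminus Q=\psi(\nn^\nn)$ with $\psi$ continuous. Fix a sequence $(z_n)_n$ in $Q$ such that every point of $Q$ is the limit of a subsequence. Let $\mathcal H$ consist of the sets $\{n_1<\dots<n_k\}$ for which there is $\beta\in\nn^\nn$ with
\begin{equation}\label{defH}
\beta(i)\leq n_i\quad\text{and}\quad d(z_{n_i},\psi(\beta))\leq2^{-i}\qquad(i\leq k).
\end{equation}
This family is closed under subsets. We note that
\begin{equation}\label{infH}
\text{if all finite subsets of $N$ lie in $\mathcal H$, then }\lim_{n\in N}z_n\text{ exists and is not in }Q.
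\end{equation}
Indeed, the witnesses $\beta$ for the initial segments of $N$ are bounded in each coordinate. So they have a cluster point, and it satisfies \eqref{defH} for all $i$.

Let $\Gamma$ be the set of two-element subsets of $\nn$. For $\gamma\in\Gamma$ put $z(\gamma)=z_{\min\gamma}$. A \emph{block set} is a subset of $\Gamma$ which is linearly ordered by $<$. For nonzero $f\in c_{00}(\Gamma)$ let $U(f)\subseteq\nn$ be the union of the pairs in its support, and write $f<g$ if $U(f)<U(g)$.

Let $W_0$ consist of the indicators $1_F$, where either $|F|\leq1$, or $F$ is a finite block set with $\{\min\gamma:\gamma\in F\}\in\mathcal H$. Let $W$ be the smallest set containing $W_0$ such that
\[
\tfrac12(f_1+\dots+f_k)\in W\quad\text{whenever }f_1<\dots<f_k\text{ are in }W\text{ and }k\leq\min U(f_1).
\]
By induction, every $f\in W$ takes values in $[0,1]$ and is supported on a block set, and $W$ is closed under restriction to subsets of $\Gamma$. For $x\in c_{00}(\Gamma)$ write $f(|x|)=\sum_\gamma f(\gamma)|x(\gamma)|$ and define
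\[
\|x\|_Y=\sup_{f\in W}f(|x|),\qquad \rho(x)=\sum_{\gamma}\Phi_{\pi(z(\gamma))}(|x(\gamma)|),
\]
\[
\|x\|_Z=\inf\{\lambda>0:\rho(x/\lambda)\leq1\},\qquad\|x\|=\max\{\|x\|_Y,\|x\|_Z\}.
\]
Let $Y$, $Z$ and $X=X_\aaa$ be the three completions. The unit vectors $(e_\gamma)_\gamma$ form a seminormalized $1$-unconditional basis of each. A sequence in $X$ is weakly null if and only if it is weakly null in both $Y$ and $Z$.

If the vectors $y_i$ are disjointly supported and $\rho(y_i)\leq1$, then Lemma \ref{orlicz} gives $\rho(\frac\lambda n\sum_{i=1}^ny_i)\leq4n\Phi_\nn(\lambda/n)\to0$ for every $\lambda>0$. This applies to all subsequences, so
\begin{equation}\label{Znull}
\text{every bounded disjointly supported sequence in $Z$ is weakly null.}
\end{equation}

\begin{lem}\label{null}
Let $(\gamma_i)_i$ be distinct elements of $\Gamma$ with $z(\gamma_i)\to z$.
\begin{enumerate}
\item[(i)] If $z\in Q$, then $(e_{\gamma_i})_i$ is weakly null in $X$.
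\item[(ii)] If $z\notin Q$, then $\liminf_i|x_i(\gamma_i)|=0$ for every weakly null sequence $(x_i)_i$ in $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\overline W$ be the closure of $W$ in $[0,1]^\Gamma$. We show by induction on $r\geq0$ that $\{i:f(\gamma_i)>2^{-r}\}$ is finite for every $f\in\overline W$. This is trivial for $r=0$. Let $r\geq1$ and $0\neq f=\lim_nf_n$ with $f_n\in W$.

If infinitely many $f_n$ lie in $W_0$, then $f=1_F$ for a block set $F$. If $F$ contained infinitely many $\gamma_i$, then \eqref{infH} would give $z\notin Q$.

Otherwise we may write $f_n=\frac12\sum_{j\leq k_n}f_{n,j}$ as in the definition of $W$. If $f(\gamma)>0$, then $k_n\leq\min\gamma$ for large $n$. Passing to a subsequence, we get $f=\frac12\sum_{j\leq k}f^j$ with disjointly supported $f^j\in\overline W$. The inductive hypothesis applies to each $f^j$.

Thus the continuous functions $f\mapsto f(\gamma_i)$ are uniformly bounded and tend to zero pointwise on $\overline W$. So they are weakly null in $C(\overline W)$, and every subsequence has convex combinations of arbitrarily small supremum norm. That norm is the $Y$-norm of the corresponding combination of the $e_{\gamma_i}$. Hence $(e_{\gamma_i})_i$ is weakly null in $Y$, and by \eqref{Znull} in $X$.

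(ii) Let $z=\psi(\beta)$. Since every $z_n$ lies in $Q$, we have $\min\gamma_i\to\infty$. Pass to a subsequence with $\gamma_1<\gamma_2<\cdots$, $\min\gamma_i\geq\beta(i)$ and $d(z(\gamma_i),z)\leq2^{-i}$. Then $\sum_i|x(\gamma_i)|\leq\|x\|$ for every $x\in X$. The operator $x\mapsto(x(\gamma_i))_i$ takes values in $\ell^1$, so by Schur's theorem it sends weakly null sequences to norm null ones.
\end{proof}

\subsection{The spreading models}

\begin{lem}\label{occur}
All the classes listed in Theorem \ref{realization} belong to $\mathbf{SM}^w_2(X)$.
\end{lem}
\begin{proof}
Let $A=\pi(z)$ with $z\in Q$, and choose $L$ with $\lim_{n\in L}z_n=z$. Take $\ff=\Gamma$. Put $\varphi(s)=e_s$ for $s\in\Gamma\up L$, and $\varphi(t)=0$ for $|t|\leq1$. Every sequence of distinct $\gamma_i\in\Gamma\up L$ has a subsequence along which $z(\gamma_i)$ converges to $z$ or to some $z_n$. By Lemma \ref{null}(i), $(e_{\gamma_i})_i$ is weakly null. Hence $\varphi$ is weakly continuous.

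A block set contains at most one member of a plegma tuple $(s_i)_i$ in $\Gamma$, so $\|\sum a_ie_{s_i}\|_Y=\|a\|_\infty\leq\|a\|_A$. On the other hand, $\|\sum a_ie_{s_i}\|_Z\to\|a\|_A$ as $\min s_1\to\infty$ in $L$. So this family generates $\|\cdot\|_A$.

If $\gamma_1<\gamma_2<\cdots$ lie in $\Gamma\up L$, then $(e_{\gamma_i})_i$ is weakly null. By the definition of $W$, its spreading models are equivalent to $\|\cdot\|_1$.

Finally, choose $\tau_i$ with $\Phi_{\pi(z_1)}(\tau_i)=1/i$, and disjoint sets $F_i\subseteq\{\gamma:\min\gamma=1\}$ with $|F_i|=i$. Put $y_i=\tau_i1_{F_i}$. Then $\|y_i\|_Y=\tau_i\to0$, and $\rho(\tau y_i)\to\tau^2$ by Lemma \ref{orlicz}(iv). By \eqref{Znull} the sequence $(y_i)_i$ is weakly null, and it generates $\|\cdot\|_2$. These two order one models lie in $SM_2^w(X)$ by (S1), and the zero seminorm occurs trivially.
\end{proof}

For the converse we use a gliding hump argument, familiar from the work of Argyros, Kanellopoulos and Tyros.

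\begin{lem}\label{disjoint}
Let $(x_s)_{s\in\ff\up M}$ be subordinated and weakly null in a space with a basis. There are $L\subseteq M$ and finitely supported vectors $(x'_s)_{s\in\ff\up L}$ such that $\lim_s\|x_s-x_s'\|=0$, and $x'_s,x'_t$ are disjointly supported whenever $s\cap t=\emptyset$.
\end{lem}
\begin{proof}
Let $\varphi$ be the continuous extension and $(P_n)_n$ the basis projections, with $P_0=0$. For nonempty $t\in\hf\up M$ put $y_t=\varphi(t)-\varphi(t\setminus\{\max t\})$. Each $P_n\varphi$ is uniformly continuous in norm, so $\|P_ny_t\|\to0$ as $\max t\to\infty$. Only finitely many $t$ have a given maximum. Hence we can choose $L\subseteq M$ and $0=n_0<n_1<\cdots$ such that
\[
\|P_{n_{k-1}}y_t\|+\|y_t-P_{n_k}y_t\|<2^{-k}\quad\text{whenever }\max t=L(k).
\]
Since $x_s$ is the sum of the $y_t$ over the nonempty initial segments $t$ of $s$, the vectors $x_s'=\sum_{k:L(k)\in s}(P_{n_k}-P_{n_{k-1}})y_{s\cap[1,L(k)]}$ have the required properties.
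\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
By Lemma \ref{occur} and (S1), it remains to show that every $p\in\sm(X)$ belongs to one of the listed classes. By Lemma \ref{disjoint} and scaling, we may assume that $p$ is generated by finitely supported vectors $(x_s)_{s\in\ff\up M}$ of norm at most $1$, which tend weakly to zero as $\min s\to\infty$ and are disjointly supported along plegma tuples.

For each $s$ choose distinct $\gamma_1(s),\gamma_2(s),\dots\in\Gamma$, covering the support of $x_s$, such that $|x_s(\gamma_j(s))|$ is nonincreasing in $j$. Let $x_s^J$ be the restriction of $x_s$ to the first $J$ of them, and let $r_s^J=x_s-x_s^J$. Since $\|x_s\|_2^2\leq\rho(x_s)\leq1$, we have
\begin{equation}\label{flat}
\|r_s^J\|_\infty\leq J^{-1/2}.
\end{equation}
After shrinking $M$, the family generates seminorms $p_Y$ in $Y$ and $p_Z$ in $Z$, with $p=\max\{p_Y,p_Z\}$, and all the limits
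\[
c_j=\lim_s|x_s(\gamma_j(s))|,\quad v_j=\lim_sz(\gamma_j(s)),\quad\theta_J=\lim_s\rho(r_s^J),\quad\eta_J=\lim_s\|r_s^J\|_Y
\]
exist. The sequences $(\theta_J)_J$ and $(\eta_J)_J$ decrease to limits $\theta$ and $\eta$. Put $A_j=\pi(v_j)$ and $D=\{j:c_j>0\}$; this is an initial segment of $\nn$. The $x_s$ tend to zero coordinatewise, so $\lim_s\max\gamma_j(s)=\infty$ for $j\in D$. By Lemma \ref{null}(ii),
\begin{equation}\label{inA}
v_j\in Q,\ \text{ and hence }\ A_j\in\aaa,\qquad\text{for every }j\in D.
\end{equation}

\medskip\noindent\textbf{Claim 1:} If $D=\emptyset$, then $p_Z=\sqrt\theta\,\|\cdot\|_2$. Otherwise $p_Z\sim\|\cdot\|_A$ for some $A\in\aaa$.

\begin{proof}[Proof of Claim 1]
Fix $\tau>0$. By \eqref{flat} and Lemma \ref{orlicz}(iv), $\rho(\tau r_s^J)-\tau^2\rho(r_s^J)\to0$ as $J\to\infty$, uniformly in $s$. Therefore
\[
\lim_s\rho(\tau x_s)=\Psi(\tau):=\theta\tau^2+\sum_{j\in D}\Phi_{A_j}(c_j\tau),\qquad\text{and}\qquad\Psi(1)\leq1 .
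\]
Since $\rho$ is additive on disjointly supported vectors, $p_Z$ is the Orlicz seminorm defined by $\Psi$. This settles the case $D=\emptyset$.

Otherwise let $B=\bigcup_{j\in D}A_j$. By \eqref{inA} there are $n\in D$ and $A\in\aaa$ such that $B'=\bigcup_{j\leq n}A_j$ satisfies $B'=^*B=^*A$. Lemma \ref{orlicz}(i)--(iii) gives
\[
c_n^2\,\Phi_{B'}(\tau)\leq\Psi(\tau)\leq\Big(\theta+4\sum_{j\in D}\Phi_{A_j}(c_j)\Big)\Phi_B(\tau)\leq4\Phi_B(\tau).
\]
Hence $p_Z\sim\|\cdot\|_A$.
\end{proof}

From now on assume that $p\not\sim\|\cdot\|_1$.

\medskip\noindent\textbf{Claim 2:} There are no $L\subseteq M$, $\delta>0$ and $(g_s)_{s\in\ff\up L}$ in $W$ such that $g_s(|x_s|)\geq\delta$ for all $s$, and $g_s<g_t$ for all plegma pairs $(s,t)$.

\begin{proof}[Proof of Claim 2]
Otherwise take a plegma tuple $(s_i)_{i=1}^{2k}$ in $\ff\up L$. Then $\min U(g_{s_{k+1}})>k$, so $\frac12\sum_{i=1}^kg_{s_{k+i}}\in W$. Hence $\|\sum_{i=1}^ka_ix_{s_{k+i}}\|_Y\geq\frac\delta2\|a\|_1$. Letting $\min s_1\to\infty$, we get $p\sim\|\cdot\|_1$.
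\end{proof}

\noindent\textbf{Claim 3:} $\eta=0$.

\begin{proof}[Proof of Claim 3]
Suppose that $\eta>0$. After discarding an initial segment of $M$, there are integers $J(s)$ with $\lim_sJ(s)=\infty$ and $\|r_s^{J(s)}\|_Y>\eta/2$. Choose $f_s\in W$, supported in the support of $r_s^{J(s)}$, with $f_s(|x_s|)>\eta/2$. Give each $\gamma$ in the block set $\mathrm{supp}f_s$ the mass $f_s(\gamma)|x_s(\gamma)|$. By \eqref{flat}, each of these masses is at most $J(s)^{-1/2}$.

We cut this block set from right to left. Let $E_j(s)$ be the shortest final segment of $\mathrm{supp}f_s\setminus\bigcup_{i<j}E_i(s)$ of mass at least $2^{-j}\eta/4$. It exists as soon as $J(s)^{-1/2}\leq2^{-j}\eta/4$, because then each $E_i(s)$ with $i<j$ has mass at most $2^{-i}\eta/2$. Let $g^j_s\in W$ be the restriction of $f_s$ to $E_j(s)$. For each $j$ and all $s$ with $\min s$ large enough, we have
\[
g_s^j(|x_s|)\geq2^{-j}\eta/4\qquad\text{and}\qquad g_s^{j+1}<g_s^j .
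\]
By (R1) and Claim 2 there are $M\supseteq L_1\supseteq L_2\supseteq\cdots$ such that $g^j_s$ and $g^{j+1}_s$ are defined on $\ff\up L_j$, and $g_s^j<g_t^j$ fails for every plegma pair $(s,t)$ in $\ff\up L_j$. Take $(s_j)_j$ from Lemma \ref{path}. Then
\[
\max U(g^{j+1}_{s_{j+1}})<\min U(g^j_{s_{j+1}})\leq\max U(g^j_{s_j})
\]
for all $j$. This is an infinite strictly decreasing sequence of positive integers, a contradiction.
\end{proof}

\noindent\textbf{Claim 4:} $p_Y\leq6\|\cdot\|_\infty$. If $D=\emptyset$, then $p_Y=0$.

\begin{proof}[Proof of Claim 4]
If $D=\emptyset$, then $\lim_s\|x_s\|_Y\leq\eta_J$ for every $J$, and Claim 3 applies. In general, fix $J$ and let $D_J=D\cap[1,J]$. By (R1) we can choose $L\subseteq M$ such that, for all $j,j'\in D_J$, each of the statements
\[
\gamma_j(s)<\gamma_{j'}(s),\qquad\gamma_j(s)<\gamma_{j'}(t),\qquad\gamma_j(t)<\gamma_{j'}(s)
\]
has a constant truth value. Here $s$ ranges over $\ff\up L$ in the first statement, and $(s,t)$ over the plegma pairs in $\ff\up L$ in the other two. We may also assume that $|x_s(\gamma_j(s))|\geq c_j/2$ and $\max\gamma_j(s)\geq J$ for $j\in D_J$ and $s\in\ff\up L$.

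For $j=j'$ the second statement is false by Claim 2, and the third is false by Lemma \ref{path}. Thus
\begin{equation}\label{cross}
\min\gamma_j(t)\leq\max\gamma_j(t')
\end{equation}
whenever $j\in D_J$ and $t,t'$ are members of one plegma tuple in $\ff\up L$.

Let $(s_i)_{i=1}^k$ be plegma in $\ff\up L$ and let $f\in W$. The pairs $\gamma_j(s_i)$, for $j\in D_J$ and $i\leq k$, are distinct. List those in the support of $f$ as
\[
\gamma_{j_1}(s_{i_1})<\gamma_{j_2}(s_{i_2})<\dots<\gamma_{j_m}(s_{i_m}).
\]
We show that $\sum_{r\leq m}c_{j_r}\leq6$. Let $(u',u,u'')$ be any plegma triple in $\ff\up L$. By the choice of $L$, for each $r\leq m-2$ there are $t,t'\in\{u',u,u''\}$ with $\gamma_{j_r}(u)<\gamma_{j_{r+1}}(t)$ and $\gamma_{j_{r+1}}(t')<\gamma_{j_{r+2}}(u)$. By \eqref{cross} it follows that $\gamma_{j_r}(u)<\gamma_{j_{r+2}}(u)$.

So the pairs $\gamma_{j_r}(u)$ with $r$ odd form a block set $F$ with at most $J$ elements. Let $F'$ be $F$ without its first element. All integers occurring in $F'$ exceed $J$, so $\frac121_{F'}\in W$. Hence $\sum_{\gamma\in F}|x_u(\gamma)|\leq1+2$. The same holds for even $r$. Letting $\min u\to\infty$, we obtain $\sum_rc_{j_r}\leq6$.

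Consequently, for every $f\in W$,
\[
f\Big(\Big|\sum_{i\leq k}a_ix^J_{s_i}\Big|\Big)\leq\|a\|_\infty\Big(6+\sum_{i\leq k}\sum_{j\leq J}\big||x_{s_i}(\gamma_j(s_i))|-c_j\big|\Big).
\]
The double sum tends to zero as $\min s_1\to\infty$. Thus $p_Y(a)\leq6\|a\|_\infty+\eta_J\|a\|_1$, and it remains to let $J\to\infty$.
\end{proof}

By Claims 1 and 4, either $D=\emptyset$ and $p=\sqrt\theta\,\|\cdot\|_2$, or $p\sim\|\cdot\|_A$ for some $A\in\aaa$. This completes the proof.
\end{proof}

For compact families the modular norm alone suffices, and order one is included.

\begin{prop}\label{compact}
Let $\aaa$ be compact and noetherian. There is a separable reflexive space $Z$ such that, for every $\xi\geq1$, the set $\bsm(Z)$ consists exactly of the classes of $0$, $\|\cdot\|_2$ and $\|\cdot\|_A$ with $A\in\aaa$.
\end{prop}
\begin{proof}
Take $Q=\aaa\times\{0\}$ and let $Z$ be as above. Since $Q$ is closed, \eqref{inA} is automatic. So the proof of Claim 1 shows that no other class occurs. If the $\gamma_i$ are distinct and $z(\gamma_i)\to(A,0)$, then $(e_{\gamma_i})_i$ is weakly null by \eqref{Znull} and generates $\|\cdot\|_A$. The norm $\|\cdot\|_2$ is obtained as in Lemma \ref{occur}.

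Normalized block sequences in $Z$ are weakly null by \eqref{Znull}, and they satisfy a lower $\ell^2$ estimate by Lemma \ref{orlicz}(i). So the basis is shrinking and boundedly complete, and $Z$ is reflexive.
\end{proof}

\section{Counterexamples and independence}\label{s_ex}

Identify $\nn$ with the set of finite $0$--$1$ sequences. For $\sigma\in2^\nn$ let $B_\sigma=\{\sigma|k:k\in\nn\}$. These sets are infinite and any two of them have finite intersection. For $T\subseteq2^\nn$ put
\[
\aaa_T=\{\nn\}\cup\{\nn\setminus B_\sigma:\sigma\in T\}.
\]
The union of two distinct members is cofinite. So $\aaa_T$ is noetherian, and $\aaa_T/\mathrm{fin}$ is an antichain of size $|T|$ with a greatest element added. Proposition \ref{compact}, with $T=2^\nn$, answers the question of Dodos.

\begin{cor}\label{dodos}
There is a separable reflexive space $Z$ such that $SP_w(Z)$ consists of a least element, a greatest element and an antichain of size $\mathfrak c$.
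\end{cor}

We return to the question of \cite{ST}.

\begin{thm}\label{III_fails}
There is a Banach space $X$ with an unconditional basis such that, for every $\xi\geq2$, the set $\bsm(X)$ has no infinite strictly increasing sequence but has strictly decreasing sequences of every countable length. In particular (III) fails, and $\sm(X)$ is not analytic.
\end{thm}
\begin{proof}
Let $\mathrm{WO}\subseteq2^\nn$ be the coanalytic set of codes $\sigma$ of well-orderings $\leq_\sigma$ of $\nn$. Fix a map $\kappa:\nn\to\nn$ which takes every value infinitely often, and put
\[
B_{\sigma,n}=\{\sigma|k:\kappa(k)\leq_\sigma n\},\qquad\aaa=\{\nn\}\cup\{\nn\setminus B_{\sigma,n}:\sigma\in\mathrm{WO},\ n\in\nn\}.
\]
This family is $\mathbf\Sigma^1_2$. Two members with different $\sigma$ have cofinite union. The members with a fixed $\sigma$ form a decreasing chain of the order type of $\leq_\sigma$, which is strictly decreasing modulo finite sets. In particular, every nonempty set of them has a largest member. So $\aaa$ is noetherian, and $X_\aaa$ has the stated properties by Theorem \ref{realization}. If $\sm(X_\aaa)$ were analytic, then (III) would follow as in the proof of Theorem \ref{positive}.
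\end{proof}

\begin{thm}\label{notCH}
Assume that CH fails and let $\xi\geq2$. Then (I) holds for all separable Banach spaces if and only if PSP holds.
\end{thm}
\begin{proof}
One direction is Theorem \ref{psp}. If PSP fails, there is an uncountable coanalytic $T\subseteq2^\nn$ with no Cantor subset. Being a union of $\aleph_1$ Borel sets, it has size $\aleph_1$. Then $|\bsm(X_{\aaa_T})|=\aleph_1<\mathfrak c$.
\end{proof}

The next theorem needs no large cardinals. It also shows that the failure of (I) is not merely a matter of cardinal arithmetic.

\begin{thm}\label{independence}
If ZFC is consistent, then each of the following is consistent with ZFC and CH.
\begin{enumerate}
\item[(i)] Statement (I) holds for every separable Banach space and every $\xi$.
\item[(ii)] There is a Banach space $X$ with an unconditional basis such that, for every $\xi\geq2$, the set $\bsm(X)$ is uncountable but all its chains and antichains are countable.
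\end{enumerate}
\end{thm}

For the second part we need the following lemma. We refer to \cite{Je} for forcing and for the constructible universe $\mathbf L$.

\begin{lem}\label{forcing}
In some generic extension of $\mathbf L$ satisfying CH there is an uncountable $\mathbf\Sigma^1_2$ family $\mathcal B\subseteq\mathcal P(\omega)$ which is closed under finite intersections and, under inclusion, is well-founded and has no uncountable antichain.
\end{lem}
\begin{proof}
We first force over $\mathbf L$ with finite conditions. A condition is a finite set $a\subseteq\omega_1$ containing $0$, together with a meet semi-lattice operation $\wedge$ on $a$ such that $\alpha\wedge\beta\leq\min\{\alpha,\beta\}$ as ordinals. We write $\alpha\trianglelefteq\beta$ for $\alpha\wedge\beta=\alpha$. Conditions are ordered by extension of structures.

Any new ordinal can be added to a condition as an atom with nothing above it. Also, if $\alpha\in a\setminus\omega$, then any $n\in\omega\setminus a$ can be added as an atom lying below exactly those $\beta\in a$ with $\alpha\trianglelefteq\beta$. Hence the generic object is a well-founded semi-lattice on $\omega_1$, and the sets $b_\alpha=\{n<\omega:n\trianglelefteq\alpha\}$ satisfy
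\[
b_{\alpha\wedge\beta}=b_\alpha\cap b_\beta,\qquad b_\alpha\subseteq b_\beta\iff\alpha\trianglelefteq\beta .
\]
Let $\mathcal B=\{b_\alpha:\alpha<\omega_1\}$.

Consider uncountably many conditions, each with a marked element, the marked elements being distinct. By the $\Delta$-system lemma, two of them, $a$ and $a'$, have the following properties. Their intersection $R$ satisfies $R<a\setminus R<a'\setminus R$. The increasing bijection $\beta\mapsto\beta'$ from $a$ to $a'$ is an isomorphism, and it sends the marked element $\alpha\notin R$ to the marked element $\alpha'$.

Identify $\beta\in a$ with $(\beta,0)$ and $\beta'\in a'\setminus R$ with $(\beta,1)$, and give $a\cup a'$ the product order of $a\times\{0,1\}$. The set $R$ is downward closed in $a$. So the meet of $(\beta,i)$ and $(\gamma,j)$ exists: it is $(\beta\wedge\gamma,1)$ if $i=j=1$ and $\beta\wedge\gamma\notin R$, and it is $(\beta\wedge\gamma,0)$ otherwise. This is a condition which extends $a$ and $a'$, and in it $\alpha\trianglelefteq\alpha'$. It follows that the forcing is ccc. Applied to conditions forcing their marked elements into a given uncountable set, the same argument shows that $\mathcal B$ has no uncountable antichain.

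Next we make $\mathcal B$ definable. Enumerate $2^\nn\cap\mathbf L$, which is a $\mathbf\Sigma^1_2$ set, as $(\sigma_\alpha)_{\alpha<\omega_1}$ without repetitions. The sets $\{n\}\times B_{\sigma_\alpha}$ are almost disjoint. The almost disjoint coding of Jensen and Solovay \cite{JS}, a $\sigma$-centered forcing of size $\aleph_1$, adds a set $r$ such that $r\cap(\{n\}\times B_{\sigma_\alpha})$ is finite if and only if $n\in b_\alpha$. In the new model $\mathcal B$ is a Borel image of $2^\nn\cap\mathbf L$, so it is $\mathbf\Sigma^1_2$.

This second forcing adds no uncountable antichain to $\mathcal B$. Indeed, if a condition forces a name to be such an antichain, then the extensions of this condition lying in one centered set force uncountably many elements into it. These elements already form an antichain in the intermediate model. Finally, both forcings are ccc and of size $\aleph_1$, so CH is preserved.
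\end{proof}

\begin{proof}[Proof of Theorem \ref{independence}]
(i) We start from a model of the open coloring axiom, which is consistent relative to ZFC \cite{To}. The axiom states that every open graph on a separable metric space either has an uncountable complete subgraph or is a countable union of independent sets.

In this model every uncountable $\bsm(X)$ has an uncountable antichain. To see this, we may assume alternative (b) of Theorem \ref{dichotomy}. Choose an uncountable set $T\subseteq S$ of pairwise inequivalent seminorms with the same constant $K_p=K$. On $T$ we have $q\pc p$ if and only if $q\leq Kp$, so incomparability is an open graph. Its independent sets are chains and hence countable. So it has an uncountable complete subgraph, which is an antichain.

Now collapse $\mathfrak c$ to $\omega_1$ with countable conditions. This forces CH and adds no countable sequence of ground model elements. So it preserves $\omega_1$ and does not change the separable Banach spaces, their duals, or the sets $\sm(X)$. The antichains just found remain uncountable, and they now have size $\mathfrak c$.

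(ii) Let $\mathcal B$ be given by Lemma \ref{forcing}. Identify $\nn$ with $\omega\times\omega$ and put $\aaa=\{(\omega\setminus b)\times\omega:b\in\mathcal B\}$. This family is $\mathbf\Sigma^1_2$, and $\aaa/\mathrm{fin}$ is isomorphic to $(\mathcal B,\supseteq)$. By well-foundedness, every countable intersection of members of $\mathcal B$ equals a finite subintersection. So $\aaa$ is noetherian. By Theorem \ref{realization}, for $\xi\geq2$ the set $\bsm(X_\aaa)$ is uncountable and has no uncountable antichain. By Corollary \ref{II}, it has no uncountable chain either.
\end{proof}

\end{document}
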